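\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\epsilon}
\newcommand{\nm}[1]{\Vert #1\Vert_{\infty}}

\begin{document}
\title[$C^0$ estimates for spectral invariants]{Short proofs of the $C^0$ estimates for the Oh--Schwarz spectral invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Seyfaddini: on any closed symplectic manifold, Hamiltonians $G,H$ that vanish on a given ball and have sufficiently close flows satisfy
$$|\rho(G;a)-\rho(H;a)|\leq C\,d_{C^0}^{path}(\phi^t_G,\phi^t_H).$$
The argument rests on one elementary lemma about fixed points. From the same lemma we deduce his H\"older bound for the spectral norm on closed surfaces, in the sharper form
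$$\Vert\phi\Vert_\gamma\leq C\,d_{C^0}(\Id,\phi)$$
for $\phi$ near the identity. No fragmentation is used.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

The Floer homology of a Hamiltonian $H$ on a closed symplectic manifold $M$ is filtered by action and is isomorphic to the quantum cohomology $QH^*(M)$. The level at which a class $a$ first appears is the spectral invariant $\rho(H;a)$ of Schwarz \cite{Sc} and Oh \cite{Oh}. It changes little when the function $H$ changes little. A $C^0$-small change of the \emph{flow}, however, can change $H$ by an arbitrarily large amount. Seyfaddini \cite{S1} proved two theorems that control spectral invariants under such changes. One concerns Hamiltonians vanishing on a ball, and the other concerns the spectral norm on surfaces.

In this note we reprove both theorems by one method. Given a Hamiltonian whose flow, or time-one map, is $\eps$-close to the identity, we add to it a function of size $O(\eps)$, chosen so that all fixed points of the sum are known. (For the second theorem this is done on the square of the surface.) The estimates are then read off from the action spectrum. Section \ref{sec:prelim} lists the standard facts we use. Section \ref{sec:results} states the results and compares the proofs with earlier ones. The first theorem is proved in Section \ref{sec:estimate}, and surfaces are treated in Section \ref{sec:surfaces}.

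\subsection{Background on spectral invariants}\label{sec:prelim}
We keep the conventions of \cite{S1}. Let $(M,\omega)$ be closed and connected. A Hamiltonian is a smooth function $H:[0,1]\times M\to\mathbb R$. Its flow $\phi^t_H$ is defined by $\iota_{X_H}\omega=dH_t$, and $\nm{H}=\max|H|$. The Hamiltonians
\begin{gather*}
H\#G(t,x)=H(t,x)+G(t,(\phi^t_H)^{-1}(x)),\\
\bar H(t,x)=-H(t,\phi^t_H(x)),\qquad H^s(t,x)=sH(st,x)
\end{gather*}
generate $\phi^t_H\phi^t_G$, $(\phi^t_H)^{-1}$ and $\phi^{st}_H$ respectively.

A contractible loop $z$ with a capping disk $u$ has action
$$\mathcal A_H(z,u)=-\int_0^1H(t,z(t))\,dt-\int_u\omega .$$
Changing $u$ changes the action by an element of the countable group $P=\omega(\pi_2(M))\subset\mathbb R$. The critical points of $\mathcal A_H$ are the capped $1$-periodic orbits, and their actions form the set $\Spec(H)$. We call $H$ non-degenerate if $1$ is not an eigenvalue of $d\phi^1_H$ at any fixed point.

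\begin{prop}[\cite{Oh,Sc,U1}]\label{prop:basic}
The numbers $\rho(H;a)$, for $a\in QH^*(M)\setminus\{0\}$, satisfy:
\begin{enumerate}
\item (Normalization) $\rho(0;1)=0$.
\item (Continuity) $|\rho(H;a)-\rho(G;a)|\leq\nm{H-G}$.
\item (Spectrality) If $H$ is non-degenerate, then $\rho(H;a)\in\Spec(H)$.
\item (Triangle inequality) If $a*b\neq0$, then $\rho(H\#G;a*b)\leq\rho(H;a)+\rho(G;b)$.
\end{enumerate}
\end{prop}

Since $\nm{H\#G-H}=\nm{G}$, continuity gives
\begin{equation}\label{eq:perturb}
|\rho(H\#G;a)-\rho(H;a)|\leq\nm{G}.
\end{equation}
Put $\gamma(H)=\rho(H;1)+\rho(\bar H;1)$. This is non-negative by (1) and (4). The spectral norm of $\phi\in\Ham(M)$ is $\Vert\phi\Vert_\gamma=\inf\{\gamma(H):\phi^1_H=\phi\}$.

The next facts are needed only in Section \ref{sec:surfaces}. Let $\Sigma$ be a closed surface with an area form, and let $\mu\in H^2(\Sigma)$ be dual to a point. Write $G\oplus H$ for the Hamiltonian $G(t,x)+H(t,y)$ on $\Sigma\times\Sigma$.

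\begin{prop}\label{prop:surface}
For Hamiltonians $G,H$ on $\Sigma$ we have:
\begin{enumerate}
\item (Invariance, \cite{Oh}) $\rho(H\circ\psi;1)=\rho(H;1)$ for every symplectomorphism $\psi$.
\item (Duality, \cite{Sc}, \cite[Lemma 2.2]{EP1}) $\rho(H;\mu)=-\rho(\bar H;1)$.
\item (Product formula, \cite[Theorem 5.1]{EP2}) $\rho(G\oplus H;a\otimes b)=\rho(G;a)+\rho(H;b)$ for $a,b\in\{1,\mu\}$.
\item (\cite{EP1}) If $\Sigma$ is a sphere of area $A$, then $\mu*\mu$ is the Novikov variable of area $A$, so that $\rho(H;\mu*\mu)=\rho(H;1)-A$.
\end{enumerate}
\end{prop}

Some of these references take coefficients in $\mathbb C$ rather than $\mathbb Q$. Extending the field does not change the spectral invariants of rational classes.

\subsection{Statement of results}\label{sec:results}
Fix a Riemannian distance $d$ on $M$. For a diffeomorphism $\theta$ write $|\theta|=\max_xd(x,\theta(x))$, so that $|\theta^{-1}|=|\theta|$ and $|\theta\theta'|\leq|\theta|+|\theta'|$. The distances of \cite{S1} are
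$$d_{C^0}(\phi,\psi)=|\phi^{-1}\psi|,\qquad d_{C^0}^{path}(\phi^t,\psi^t)=\max_t|(\phi^t)^{-1}\psi^t|.$$

\subsubsection{{\bf Hamiltonians vanishing on a ball}}

\begin{thm}[{\cite[Theorem 1]{S1}}]\label{thm:main}
For every open ball $B\subset M$ there are $C,\delta>0$ with the following property. If $G,H$ vanish on $[0,1]\times B$ and $d_{C^0}^{path}(\phi^t_G,\phi^t_H)<\delta$, then for every $a\neq0$
$$|\rho(G;a)-\rho(H;a)|\leq C\,d_{C^0}^{path}(\phi^t_G,\phi^t_H).$$
\end{thm}

The geometric idea of our proof is Seyfaddini's: shift $M\setminus B$ by the flow of a Morse function whose critical points lie in $B$. We also keep the familiar device of deforming a Hamiltonian without changing its spectrum \cite{EP1,Os,U2}. The saving lies in how the two are combined. In \cite{S1} the theorem passes through a bound for $\eps$-shiftable supports in terms of the spectral norm. That bound in turn rests on a variant of a proposition from \cite{U2}, proved by normalizing Hamiltonians, concatenating reparametrized paths and applying homotopy invariance. We omit all of these steps. Instead we consider the single family $F^s\#\eps K$, where $F=\bar G\#H$ and $K$ is the Morse function. Its $1$-periodic orbits are constant loops whose actions do not depend on $s$, and \eqref{eq:perturb} then gives the estimate. The closest argument is in \cite{S2}, where the spectrum of $F\#\eps K$ is combined with an index computation on monotone manifolds.

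\subsubsection{{\bf The spectral norm on surfaces}}

\begin{thm}\label{thm:norm}
For every closed surface $\Sigma$ with an area form there are $C,\delta>0$ such that every $\phi\in\Ham(\Sigma)$ with $d_{C^0}(\Id,\phi)<\delta$ satisfies
$$\Vert\phi\Vert_\gamma\leq C\,d_{C^0}(\Id,\phi).$$
\end{thm}

\begin{thm}\label{thm:paths}
For every such $\Sigma$ there are $C,\delta>0$ such that every Hamiltonian $H$ with $d_{C^0}^{path}(\Id,\phi^t_H)<\delta$ satisfies
$$\gamma(H)\leq C\,d_{C^0}(\Id,\phi^1_H).$$
\end{thm}

These imply Theorems 2 and 3 of \cite{S1}, where the distance is raised to the power $2^{-2g-1}$ in genus $g$. The linear bounds are not new. They follow by inserting Serraille's sharp fragmentation theorem \cite{Se} into the argument of \cite{S1}. For the sphere, Shelukhin \cite{Sh} obtained the bound of Theorem \ref{thm:norm}, over $\mathbb F_2$, from his work on Viterbo's conjecture.

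The simplest earlier approach known to us is that of Buhovsky, Humili\`ere and Seyfaddini \cite{BHS} for aspherical manifolds. Kawamoto \cite{K} extended it to the sphere, and Jannaud \cite{J} gave a quantitative Lagrangian version. From \cite{BHS} we take the key idea: on a ball in $\Sigma\times\Sigma$, the map $\phi\times\phi^{-1}$ is the commutator of $\phi\times\Id$ with a local exchange of the factors. From \cite{K} we take the idea of first showing that $\gamma(H)$ is close to $P$.

In those papers one controls the support of the commutator and then applies the shift argument twice, to the commutator and to the remaining factor. We observe that the commutator has an explicit Hamiltonian of size $O(\eps)$, given in \eqref{eq:E} below. So it can be absorbed by \eqref{eq:perturb}, its support is irrelevant, and a single spectrum has to be computed, in the same way for every genus. Like \cite{BHS}, and unlike \cite{S1}, we use duality and the product formula. In return we need no extension or fragmentation lemma, no $C^0$-small isotopy, and no knowledge of $\pi_1(\Ham(\Sigma))$.

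\section{{\bf Proof of the estimate for Hamiltonians vanishing on a ball}}\label{sec:estimate}

Both this section and the next rely on the following lemma.

\begin{lem}\label{lem:shift}
For every open ball $B\subset M$ there are a Morse function $K$ with $\Crit(K)\subset B$ and a number $\delta>0$ with the following property. Let $0<\eps<\delta$, and let $F$ be a Hamiltonian such that $\phi^1_F$ fixes $B$ pointwise and $|\phi^1_F|\leq\eps$. Then $F\#\eps K$ is non-degenerate, and its $1$-periodic orbits are the loops $z_p(t)=\phi^t_F(p)$ with $p\in\Crit(K)$. For any capping $u$ of $z_p$,
$$\mathcal A_{F\#\eps K}(z_p,u)=\mathcal A_F(z_p,u)-\eps K(p).$$
\end{lem}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K$ and $\delta$ from Lemma \ref{lem:shift}, and let $\eps$ satisfy $d_{C^0}^{path}(\phi^t_G,\phi^t_H)<\eps<\delta$. The Hamiltonian $F=\bar G\#H$ vanishes on $B$, and $|\phi^s_F|<\eps$ for all $s\in[0,1]$. So the lemma applies to every $F^s$, and the loops $z_p$ are constant. Therefore $F^s\#\eps K$ is non-degenerate and
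$$\Spec(F^s\#\eps K)=P-\eps K(\Crit(K))\qquad\text{for all }s\in[0,1].$$
The continuous function $s\mapsto\rho(F^s\#\eps K;1)$ takes values in this countable set, so it is constant. Hence $\rho(F\#\eps K;1)=\rho(\eps K;1)\leq\eps\nm{K}$. Since $H=G\#F$, the triangle inequality and \eqref{eq:perturb} give
$$\rho(H;a)-\rho(G;a)\leq\rho(F;1)\leq 2\eps\nm{K}.$$
Exchange $G$ and $H$, and let $\eps$ decrease to $d_{C^0}^{path}(\phi^t_G,\phi^t_H)$. This proves the theorem with $C=2\nm{K}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Take any Morse function and move its finitely many critical points into $B$ by a diffeomorphism. Rescale the resulting function $K$ so that $\Vert X_K\Vert\geq2$ on the compact set $M\setminus B$. As $\eps\to0$, the ratio $d(x,\phi^\eps_K(x))/\eps$ tends uniformly to $\Vert X_K(x)\Vert$. So we can choose $\delta$ such that, for $0<\eps<\delta$,
\begin{itemize}
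\item $\phi^\eps_K$ moves every point of $M\setminus B$ by more than $\eps$;
\item the fixed points of $\phi^\eps_K$ are the critical points of $K$, and they are non-degenerate (as holds for any small multiple of a Morse function).
\end{itemize}

The time-one map of $F\#\eps K$ is $\theta\phi^\eps_K$, where $\theta=\phi^1_F$. If it fixes $x$, then $\phi^\eps_K(x)=\theta^{-1}(x)$ is within $\eps$ of $x$, so $x\in B$. But then $\phi^\eps_K(x)=\theta^{-1}(x)=x$, so $x\in\Crit(K)$. Conversely, near each $p\in\Crit(K)$ the map $\theta\phi^\eps_K$ equals $\phi^\eps_K$, so $p$ is a non-degenerate fixed point. Its orbit is $\phi^t_F\phi^{\eps t}_K(p)=z_p(t)$, and along this orbit $F\#\eps K=F+\eps K(p)$.
\end{proof}

\section{{\bf Surfaces: bounding the spectral norm by the $C^0$-distance}}\label{sec:surfaces}

For a closed surface $\Sigma$, the group $P$ is $\{0\}$ in positive genus and $A\mathbb Z$ on a sphere of area $A$. The manifold $\Sigma\times\Sigma$ has the same group $P$. Theorems \ref{thm:norm} and \ref{thm:paths} follow from two statements.

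\begin{prop}\label{prop:period}
There are $C,\delta>0$ such that every Hamiltonian $H$ on $\Sigma$ with $|\phi^1_H|<\delta$ satisfies $\dist(\gamma(H),P)\leq C\,|\phi^1_H|$.
\end{prop}

\begin{lem}\label{lem:sphere}
On a sphere of area $A$ there is a Hamiltonian $R$ such that $\phi^1_R=\Id$ and $\gamma(R\#H)\leq A-\gamma(H)$ for all $H$.
\end{lem}

\subsection{{\bf Proofs of Theorems \ref{thm:norm} and \ref{thm:paths}}}
In positive genus both theorems are immediate from Proposition \ref{prop:period}. So let $\Sigma$ be a sphere, and take $C,\delta$ from the proposition, with $\delta$ decreased so that $C\delta<A/2$. If $\phi=\phi^1_H$ and $|\phi|<\delta$, then
\begin{equation}\label{eq:dichotomy}
\gamma(H)\leq C|\phi|\qquad\text{or}\qquad\gamma(H)\geq A-C|\phi|.
\end{equation}
In the second case $R\#H$ also generates $\phi$, and $\gamma(R\#H)\leq C|\phi|$ by Lemma \ref{lem:sphere}. This proves Theorem \ref{thm:norm}.

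Under the hypothesis of Theorem \ref{thm:paths}, the alternative \eqref{eq:dichotomy} applies to every $H^s$. The continuous function $s\mapsto\gamma(H^s)$ therefore starts at $0$ and never equals $A/2$. So $\gamma(H)<A/2$, and the first case of \eqref{eq:dichotomy} holds. \qed

\subsection{{\bf Proof of Proposition \ref{prop:period}}}
We work on $M=\Sigma\times\Sigma$, with the product symplectic form and metric.

\medskip
\noindent{\bf Step 1. Choices independent of $H$.}
Use a Darboux chart to identify a disk in $\Sigma$ with $\{z\in\mathbb C:|z|<3r\}$. This gives balls
$$B=\{|x|^2+|y|^2<r^2\}\ \subset\ B'=\{|x|^2+|y|^2<4r^2\}$$
in $M$. Choose a smooth function $S$ on $M$ that equals $\frac\pi4|x-y|^2$ on $B'$. On $B'$ its flow preserves $x+y$ and multiplies $x-y$ by $e^{-i\pi t}$. Hence $f=\phi^1_S$ satisfies $f(x,y)=(y,x)$ on $B'$. Let $\lambda$ be a Lipschitz constant for both $S$ and $f^{-1}$. Let $K$ be the function that Lemma \ref{lem:shift} provides for $B\subset M$.

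\medskip
\noindent{\bf Step 2. A small correction.}
Let $\phi=\phi^1_H$, and let $|\phi|<\eps<\delta$, where $\delta$ is small in terms of the choices in Step 1. Put $\psi=\phi\times\Id$. The commutator $f^{-1}\psi^{-1}f\psi$ is the time-one map of
\begin{equation}\label{eq:E}
E=\bar S\#(S\circ\psi)=(S\circ\psi-S)\circ\phi^t_S,\qquad\text{and}\qquad\nm{E}\leq\lambda\eps .
\end{equation}
Thus $F=(\bar H\oplus H)\#E$ has time-one map
$$\theta=(\phi^{-1}\times\phi)\,(f^{-1}\psi^{-1}f)\,\psi .$$
The three factors move points by at most $2\eps$, $\lambda\eps$ and $\eps$. So $|\theta|\leq\eta$, where $\eta=(\lambda+3)\eps$.

Moreover $\theta$ fixes $B$ pointwise. Indeed, for $(x,y)\in B$ and small $\delta$, all the points
$$(x,y)\overset{\psi}{\longmapsto}(\phi x,y)\overset{f}{\longmapsto}(y,\phi x)\overset{\psi^{-1}}{\longmapsto}(\phi^{-1}y,\phi x)\overset{f^{-1}}{\longmapsto}(\phi x,\phi^{-1}y)$$
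lie in $B'$, and $\phi^{-1}\times\phi$ sends the last one back to $(x,y)$.

\medskip
\noindent{\bf Step 3. The spectrum.}
For small $\delta$, Lemma \ref{lem:shift} applies to $F$, with $\eta$ in place of $\eps$. Put $L=F\#\eta K$. For every $p\in B$ the loop $z_p(t)=\phi^t_F(p)$ is a $1$-periodic orbit of $F$. One of these loops is contractible, because $\Spec(L)\neq\emptyset$ by spectrality. Moving $p$ along a path in $B$, and carrying a capping along, gives a path of critical points of $\mathcal A_F$. The action is constant on such a path. Since $B$ is connected, all the numbers $\mathcal A_F(z_p,u)$, $p\in B$, lie in a single coset $\alpha+P$.

By the lemma and spectrality, every $\rho(L;a)$ is therefore within $\eta\nm{K}$ of $\alpha+P$. Applying \eqref{eq:perturb} twice, we get
$$\dist\big(\rho(\bar H\oplus H;a),\,\alpha+P\big)\leq\lambda\eps+2\eta\nm{K}\qquad\text{for all }a\neq0 .$$
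The product formula and duality give
$$\rho(\bar H\oplus H;1\otimes1)=\gamma(H),\qquad\rho(\bar H\oplus H;1\otimes\mu)=0 .$$
Subtracting, we find $\dist(\gamma(H),P)\leq2\lambda\eps+4\eta\nm{K}$. Letting $\eps$ decrease to $|\phi|$ proves the proposition, with $C=2\lambda+4(\lambda+3)\nm{K}$. \qed

\subsection{{\bf Proof of Lemma \ref{lem:sphere}}}
The lemma is the fact behind the bound $\Vert\phi\Vert_\gamma\leq A/2$ of Kislev and Shelukhin \cite{KS}. We include a proof, which combines duality with the quantum product in the manner of \cite{EP1}.

For any $G$ and $H$, the triangle inequality and Proposition \ref{prop:surface} give
$$\rho(G\#H;1)-A=\rho(G\#H;\mu*\mu)\leq\rho(G;\mu)+\rho(H;\mu)=-\rho(\bar G;1)-\rho(\bar H;1).$$
Add to this the same inequality for $\bar H\#\bar G=\overline{G\#H}$. The result is
$$\gamma(G\#H)\leq2A-\gamma(G)-\gamma(H).$$
It remains to find $R$ with $\phi^1_R=\Id$ and $\gamma(R)=A$.

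Identify $\Sigma$ symplectically with the round sphere of area $A$. Let $R$ be the height function, scaled to have range $[-A/2,A/2]$, so that its flow is one full rotation. For $0<s<1$ the Hamiltonian $sR$ is non-degenerate, with spectrum $\{\pm sA/2\}+A\mathbb Z$. Since $|\rho(sR;1)|\leq sA/2$, it follows that $\rho(sR;1)=\pm sA/2$. A half-turn about a horizontal axis takes $sR$ to $-sR=\overline{sR}$, so $\gamma(sR)=2\rho(sR;1)$ by invariance. As $\gamma\geq0$, we conclude that $\gamma(sR)=sA$. Now let $s\to1$. \qed

\end{document}
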